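\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nC}{\mathbb C}
\newcommand{\nR}{\mathbb R}
\newcommand{\nZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\V}[1]{\mathbf{#1}}
\newcommand{\M}[1]{\mathsf{#1}}
\newcommand{\co}[1]{\overline{#1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
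\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A criterion for Riesz bases of root vectors]
{A Criterion for Riesz Bases of Root Vectors of Sturm-Liouville Problems
with Arbitrary Indefinite Weight and Eigenparameter Dependent Boundary
Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A condition on the coefficients is shown to be necessary and sufficient
for a regular indefinite Sturm-Liouville problem to have a Riesz basis of
root vectors. The weight may change sign in an arbitrary measurable way,
and none, one or both of the self-adjoint boundary conditions may depend
affinely on the eigenparameter. The same condition is equivalent to a
resolvent estimate on the imaginary axis.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{sl}
 -(pf')'+qf=\lambda rf\qquad\text{on}\quad[-1,1],
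\end{equation}
where $1/p,q,r$ are real integrable functions with $p>0$ and $r\ne0$
almost everywhere. Nothing is assumed about the sets on which $r$ is
positive or negative. The boundary conditions are
\begin{equation}\label{bc}
 \M L\V b(f)=\M 0,\qquad \M M\V b(f)=\lambda\,\M N\V b(f),
\end{equation}
with $\V b(f)=[\,f(-1)\ \ f(1)\ \ (pf')(-1)\ \ (pf')(1)\,]^T$. Here $\M L$
is a $(2-k)\times4$ matrix, $\M M$ and $\M N$ are $k\times4$ matrices, and
$k\in\{0,1,2\}$. When Condition~\ref{cbc} holds, the problem is
represented by a self-adjoint operator $A$ in a Krein space
$L_{2,r}\oplus\nC^k_\Delta$. We say that $A$ has the \emph{Riesz-basis
property} if bases of its root subspaces can be chosen which together form
a Riesz basis of the Hilbert space $L_{2,|r|}\oplus\nC^k_{|\Delta|}$. Our
aim is to determine exactly when this happens.

Most earlier work concerns $k=0$ and a single turning point. Beals
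\cite{Be} proved the Riesz-basis property for weights of power type.
Volkmer \cite{V} showed, by means of a necessary integral inequality, that
it can fail, and explicit examples followed in \cite{AP,F}. Parfenov
\cite{P1} characterized the property for odd $r$ and $p=1$; see \cite{P2}
for conditions on other weights, and \cite{CFK,K2} for extensions of the
characterization. Kostenko \cite{K3} proved that for odd $r$ the property
is equivalent to linear growth of the resolvent. The strongest results we
know for one turning point are those of \'Curgus, Derkach and Trunk
\cite{CDT}. They give a necessary and sufficient condition on the two Weyl
functions at the turning point. In terms of the coefficients they obtain a
one-sided sufficient condition, and a characterization when the primitive
of the weight varies slowly on both sides.

Finitely many turning points and general $\lambda$-independent boundary
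conditions were studied by \'Curgus and Langer \cite{CL}, and by \'Curgus,
Fleige and Kostenko \cite{CFK}, whose characterization requires $r$ to be
close to odd at each turning point. The endpoints can act as an extra
turning point \cite{BC1}. For infinitely many turning points we know of no
earlier characterization. A new obstruction appears there: Pyatkov showed
that the weight $\sgn\sin(2\pi/x)$ on $(0,2\pi)$ does not give a Riesz
basis, although each of its turning points is of the type treated by Beals
(see \cite{K1}).

The cases $k=1$ and $k=2$ were treated by Binding and \'Curgus in
\cite{I} and \cite{II}, for $xr(x)>0$. Their conditions are sufficient
ones. They require smoothly connected half-neighborhoods at $0$ and,
depending on \eqref{bc} and on $\Delta$, at one or both endpoints.

Our main result, Theorem~\ref{main}, is a necessary and sufficient
condition for all the problems \eqref{sl}, \eqref{bc}. To paraphrase it,
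take $p=1$ and Dirichlet conditions, and let $R$ be a primitive of $r$.
Then $A$ has the Riesz-basis property if and only if
\[
 \Bigl(\int_I|r|\Bigr)^2\le\frac{C}{|I|}\,
 \min_{\kappa\in\nR}\int_{3I}|R-\kappa|^2
\]
for all short intervals $I$ whose concentric triple $3I$ lies in $(-1,1)$.
For other boundary conditions the inequality is the same, with a suitable
continuation of the weight beyond the endpoints. This continuation depends
only on the limiting conditions $\M L\V b(f)=\M 0$, $\M N\V b(f)=\M 0$, so
$\M M$ and $\Delta$ play no part. The theorem also says that the
Riesz-basis property is equivalent to $\|(A-iy)^{-1}\|=O(1/y)$ as
$y\to+\infty$.

For finitely many turning points the condition reduces to one limit
relation at each of them (Corollary~\ref{cfin}). This replaces the
hypotheses of \cite[Theorems 6.1--6.3]{I} and of \cite{II} by necessary
and sufficient ones, and it needs neither symmetry nor slow variation. We
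also give a weight with the Riesz-basis property which changes sign in
every interval, and a weight for which Dirichlet and Neumann conditions
lead to different answers.

Section~\ref{sop} describes $A$ and its form domain. In Section~\ref{sab}
we introduce an inequality (V), which is necessary for the Riesz-basis
property, and a square function estimate (S), which is sufficient, and we
remove the component $\nC^k_\Delta$ from both. Section~\ref{sw} translates
(V) into the condition on the weight. The central step is in
Section~\ref{sh}, where we deduce (S) from (V) by smoothing $\sgn r$ with
the heat semigroup of the problem with weight $|r|$. Isolated turning
points are discussed in Section~\ref{st}, and the results are assembled in
Section~\ref{sr}.

\section{The operator and its form domain}\label{sop}

We use the framework of \cite{BC,I,II}. Put
\[
 \M Q=i\begin{bmatrix}0&0&-1&0\\0&0&0&1\\1&0&0&0\\0&-1&0&0\end{bmatrix}.
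\]
The following is assumed throughout; matrices with no rows are ignored.

\begin{condition}\label{cbc}
The $2+k$ rows of $\M L,\M M,\M N$ are linearly independent. The matrices
$\M{LQL}^*$, $\M{MQM}^*$, $\M{NQN}^*$, $\M{LQM}^*$, $\M{LQN}^*$ vanish.
The matrix $i\M{MQN}^*$ is Hermitian and invertible, with inverse
$\Delta$.
\end{condition}

Let $\cK=L_{2,r}\oplus\nC^k_\Delta$ be the Krein space with inner product
\[
 [(f,z),(g,\zeta)]=\int_{-1}^1f\co g\,r+\zeta^*\Delta z .
\]
The fundamental symmetry $J=\sgn r\oplus\sgn\Delta$ gives it the norm
$\|\cdot\|$ of $L_{2,|r|}\oplus\nC^k_{|\Delta|}$. Let $\cD_{\max}$ consist
of those $f$ for which $f$ and $pf'$ are absolutely continuous and
$r^{-1}(-(pf')'+qf)\in L_{2,|r|}$. The mapping
$\V b:\cD_{\max}\to\nC^4$ is onto. Define
\[
 A\bigl(f,\M N\V b(f)\bigr)
 =\bigl(r^{-1}(-(pf')'+qf),\,\M M\V b(f)\bigr),
 \qquad f\in\cD_{\max},\quad \M L\V b(f)=\M 0 .
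\]
The operator $JA$ does not depend on the sign of $r$, and it is
self-adjoint in $L_{2,|r|}\oplus\nC^k_{|\Delta|}$; see
\cite[Theorems 3.3 and 4.1]{BC} and \cite[Section 2]{I}.

Let $\cF_{\max}$ be the space of absolutely continuous $f$ with
$\int p|f'|^2<\infty$. On $\cF_{\max}\oplus\nC^k$ and its subspaces we use
the norm $\|(f,z)\|_\cF^2=\|(f,z)\|^2+\int p|f'|^2$. The letter $C$
denotes positive constants which may change from line to line. The next
lemma is a version of \cite[Theorem 4.2]{BC} that needs no row reduction.

\begin{lemma}\label{lform}
The operator $JA$ is bounded below and has compact resolvent. Its closed
form $\fa$ has domain
\[
 \cF(A)=\bigl\{(f,z)\in\cF_{\max}\oplus\nC^k:(f(-1),f(1),z)\in\cG\bigr\},
\]
where $\cG=\{(x_1,x_2,\M N\V x):\V x\in\ker\M L\}$. The form is bounded
with respect to $\|\cdot\|_\cF$, and
$\|\V f\|_\cF^2\le C(|\fa(\V f,\V f)|+\|\V f\|^2)$ on $\cF(A)$.
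\end{lemma}

\begin{proof}
Write $\cF$ for the displayed space. Put
$\Gamma_0\V x=(x_1,x_2,\M N\V x)$ and
$\Gamma_1\V x=(x_3,-x_4,\Delta\M M\V x)$, regarded as columns. For
$\V f=(f,z)\in\cD(A)$ and $\V g=(g,\zeta)\in\cF$, integration by parts
gives
\begin{equation}\label{green}
 [A\V f,\V g]=\int_{-1}^1(pf'\co{g'}+qf\co g)
 +(g(-1),g(1),\zeta)^*\,\Gamma_1\V b(f).
\end{equation}
As $A$ is symmetric, $(\Gamma_0\V y)^*\Gamma_1\V x$ is a Hermitian form on
$\ker\M L$. It vanishes if $\Gamma_0\V y=0$, so it induces a Hermitian
form on $\cG$. Thus the right side of \eqref{green} extends to a Hermitian
form $\fa$ on $\cF$.

By the Arzel\`a-Ascoli theorem $\cF_{\max}$ is compactly embedded in
$C[-1,1]$. Hence
$\sup|f|^2\le\epsilon\int p|f'|^2+C_\epsilon\int|f|^2|r|$ for each
$\epsilon>0$. It follows that $\fa$ satisfies the stated estimates and is
closed and bounded below, and that its operator has compact resolvent. By
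\eqref{green} this operator extends $JA$. Both are self-adjoint, so they
are equal.
\end{proof}

A self-adjoint operator $A$ in a Krein space for which $JA$ is bounded
below with compact resolvent is quasi-uniformly positive in the sense of
\cite{CN}. For such operators the following facts are known from \cite{CN}
and \cite[Theorem 3.2]{C}; compare \cite[Theorem 2.2]{I}.

\begin{theorem}\label{W}
The spectrum of $A$ is discrete, and with finitely many exceptions the
eigenvalues are real and semisimple. The Riesz-basis property holds if and
only if $\cF(A)$ is invariant under some bounded and boundedly invertible
operator $W$ which is positive in $\cK$.
\end{theorem}

The boundary conditions will enter our criterion through the subspace
\[
 \cE=\{(x_1,x_2):\V x\in\nC^4,\ \M L\V x=\M 0,\ \M N\V x=\M 0\}
 \subset\nC^2 .
\]
By Lemma~\ref{lform},
\[
 \cF_0:=\{f:(f,0)\in\cF(A)\}=\{f\in\cF_{\max}:(f(-1),f(1))\in\cE\}.
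\]
This space is dense in $L_{2,|r|}$.

\begin{definition}\label{dc}
The problem is \emph{coupled}, with \emph{coupling constant} $c$, if $\cE$
is spanned by a vector $(1,c)$ with $c\ne0$. Otherwise it is
\emph{uncoupled}, and we put $c=1$.
\end{definition}

In the uncoupled case $\cF_0$ is obtained from $\cF_{\max}$ by requiring
$f$ to vanish at neither, one or both of the endpoints. Let
$s(x)=\int_{-1}^x1/p$ and $\ell=s(1)$, and define the \emph{reduced
weight} $\rho$ on $(0,\ell)$ by
\begin{equation}\label{rho}
 \rho(s(x))=|c|^{2s(x)/\ell}\,p(x)\,r(x).
\end{equation}
We fix the following notation.
\begin{enumerate}[(a)]
\item In the uncoupled case $X=[0,\ell]$, and $Z\subset\{0,\ell\}$ is the
image under $s$ of the set of endpoints at which all $f\in\cF_0$ vanish.
We extend $\rho$ to $\nR$ by zero.
\item In the coupled case $X$ is the circle $\nR/\ell\nZ$ and
$Z=\emptyset$. We extend $\rho$ to $\nR$ with period $\ell$.
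\end{enumerate}
In both cases put
\[
 \cV=\{v\in H^1(X):v=0\text{ on }Z\},\qquad d\mu=|\rho|\,ds,\qquad
 R(s)=\int_0^s\rho .
\]
Choose $\vartheta\in\nC$ with $e^{\vartheta\ell}=c$. The substitution
\begin{equation}\label{sub}
 f(x)=e^{\vartheta s(x)}v(s(x))
\end{equation}
maps $L_{2,r}$ onto $L_{2,\rho}(X)$ and preserves both the definite and
the indefinite inner product. It maps $\cF_0$ homeomorphically onto $\cV$.

\section{Two estimates associated with a form domain}\label{sab}

In this section a \emph{pair} $(\cK,\cF)$ consists of any Krein space
$\cK$, with Hilbert norm $\|\cdot\|$ given by a fundamental symmetry, and
a Hilbert space $\cF$ which is densely and compactly embedded in $\cK$.
For $t>0$, $v\in\cF$ and $f\in\cK$ put
\begin{gather*}
 \|v\|_t^2=\|v\|^2+t\|v\|_\cF^2,\qquad
 \|f\|_{-}=\sup_{0\ne v\in\cF}\frac{|[f,v]|}{\|v\|_\cF},\qquad
 \|f\|_{-,t}=\sup_{0\ne v\in\cF}\frac{|[f,v]|}{\|v\|_t},\\
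 K(t,f)=\inf_{u\in\cF}\bigl(\|u\|_\cF^2+t^{-2}\|f-u\|_-^2\bigr).
\end{gather*}

\begin{definition}
The pair \emph{satisfies} (V), respectively (S), if there are $C,t_0>0$
such that
\begin{gather}
 \|w\|\le C\bigl(\sqrt t\,\|w\|_\cF+\|w\|_{-,t}\bigr),
 \qquad w\in\cF,\quad0<t\le t_0,\tag{V}\\
 \int_0^{t_0}K(t,f)\,dt\le C\|f\|^2,\qquad f\in\cK.\tag{S}
\end{gather}
\end{definition}

Neither property is affected by passing to an equivalent norm on $\cF$.
Inequality (V) is a relative of Volkmer's inequality \cite{V}. Estimate
(S) is a form of Pyatkov's interpolation criterion (see \cite{Py,P1}), so
the next lemma is essentially known.

\begin{lemma}\label{lS}
The function $K(t,\cdot)^{1/2}$ is a continuous seminorm on $\cK$, and the
infimum defining $K(t,f)$ is attained at a vector $P_tf$ which depends
linearly on $f$. If {\rm(S)} holds, then
\begin{enumerate}[\rm(a)]
\item the operators $P_t$ are uniformly bounded on $\cK$ and tend strongly
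to the identity as $t\to0$;
\item $\cF$ is invariant under a bounded and boundedly invertible operator
$W$ which is positive in $\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\cF$ the form $[\cdot,\cdot]$ is represented by a compact, injective,
self-adjoint operator. So $\cF$ has an orthogonal basis $(e_n)$ with
$[e_n,e_m]=\varepsilon_n\delta_{nm}$, $\varepsilon_n=\pm1$. The numbers
$\lambda_n=\|e_n\|_\cF^2$ are bounded away from $0$, because
$\|e_n\|\ge1$. For $f\in\cK$ write $f_n=\varepsilon_n[f,e_n]$. Then
$\|u\|_\cF^2=\sum\lambda_n|u_n|^2$ for $u\in\cF$, and
$\|f\|_-^2=\sum|f_n|^2/\lambda_n$. Minimizing term by term, we find
\[
 P_tf=\sum_n\frac{f_n}{1+t^2\lambda_n^2}\,e_n,\qquad
 K(t,f)=\sum_n\frac{\lambda_n|f_n|^2}{1+t^2\lambda_n^2}
 \le t^{-2}\|f\|_-^2 .
\]
This proves the first assertions, and it shows that
$\int_0^{t_0}K(t,f)\,dt=\sum|f_n|^2\arctan(t_0\lambda_n)$. Thus (S) means
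that $\sum|f_n|^2\le C\|f\|^2$ on $\cK$. In that case every finite sum
$u=\sum u_ne_n$ also satisfies
\[
 \|u\|=\sup_{\|f\|=1}|[f,u]|\le C\Bigl(\sum|u_n|^2\Bigr)^{1/2}.
\]
Such sums are dense, so $(e_n)$ is a Riesz basis of $\cK$. Now (a) is
clear, and (b) holds with $We_n=\varepsilon_ne_n$.
\end{proof}

\begin{lemma}\label{lV}
If {\rm(V)} holds, then $K(t,f)\le Ct^{-1}\|f\|_{-,t}^2$ for $f\in\cK$ and
$0<t\le t_0$.
\end{lemma}

\begin{proof}
The form $t(u,v)_\cF+i[u,v]$ is bounded and coercive on $\cF$. By the
Lax-Milgram lemma there is $u\in\cF$ with
\[
 t(u,v)_\cF=i[f-u,v],\qquad v\in\cF .
\]
Put $a=\sqrt t\,\|u\|_\cF$. Then $\|f-u\|_-=t\|u\|_\cF$, so
$K(t,f)\le2a^2/t$. Also $\|f-u\|_{-,t}\le a$, so (V) gives
$\|u\|_t\le C(a+\|f\|_{-,t})$. Taking $v=u$ and real parts, we get
\[
 a^2\le\|f\|_{-,t}\|u\|_t\le C\|f\|_{-,t}\bigl(a+\|f\|_{-,t}\bigr).
\]
Hence $a\le C\|f\|_{-,t}$.
\end{proof}

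We return to $\cK=L_{2,r}\oplus\nC^k_\Delta$ and remove its second
component.

\begin{proposition}\label{pred}
\begin{enumerate}[\rm(a)]
\item If $\|(A-iy)^{-1}\|=O(1/y)$ as $y\to+\infty$, then
$(L_{2,r},\cF_0)$ satisfies {\rm(V)}.
\item If $(L_{2,r},\cF_0)$ satisfies {\rm(S)}, then so does
$(\cK,\cF(A))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $|z|$ for the norm of $\nC^k_{|\Delta|}$. Since $\cF(A)$ is dense in
$\cK$, there is a linear map $E:\nC^k\to\cF_{\max}$ with $(Ez,z)\in\cF(A)$
for all $z$. Then $\cF(A)$ is the topological direct sum of
$\cF_0\oplus\{0\}$ and $\{(Ez,z):z\in\nC^k\}$. We may subtract from $E$
any linear map into the dense space $\cF_0$. So the norm $\|E\|$ of $E$ as
a map into $L_{2,|r|}$ can be made as small as we wish.

(a) Let $w\in\cF_0$, $\V w=(w,0)$ and $\V v=(1+itA)^{-1}J\V w$. For small
$t$ we have $\|\V v\|\le C\|w\|$ and
\begin{equation}\label{res}
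 [\V v,\V g]+it\,\fa(\V v,\V g)=[J\V w,\V g],\qquad\V g\in\cF(A).
\end{equation}
The choice $\V g=\V v$ gives $t|\fa(\V v,\V v)|\le C\|w\|^2$. By
Lemma~\ref{lform}, $\|\V v\|_t\le C_1\|w\|$ with $C_1$ independent of $t$
and $w$. Fix $E$ with $\|E\|\le1/(2C_1)$ and write $\V v=(v_0+Ez,z)$,
where $v_0\in\cF_0$. Then $|z|\le C_1\|w\|$, so $\|Ez\|\le\frac12\|w\|$
and $\|v_0\|_t\le C\|w\|$. Now \eqref{res} with $\V g=\V w$ yields
\begin{align*}
 \|w\|^2&\le|[v_0,w]|+\tfrac12\|w\|^2+Ct\|\V v\|_\cF\|w\|_\cF\\
 &\le\tfrac12\|w\|^2+C\|w\|\bigl(\|w\|_{-,t}+\sqrt t\,\|w\|_\cF\bigr),
\end{align*}
where $\|w\|_{-,t}$ refers to the pair $(L_{2,r},\cF_0)$. This proves (V).

(b) Let $K_0$ and $P_t$ belong to the pair $(L_{2,r},\cF_0)$. Fix $E$, and
let $E^+:L_{2,r}\to\nC^k_\Delta$ be its Krein space adjoint. By
Lemma~\ref{lS}(a), $\|(1-P_t)E\|\to0$ as $t\to0$. Hence for all small $t$
and every $\V f=(f,z)\in\cK$ the equation
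\begin{equation}\label{zeta}
 \zeta+E^+(1-P_t)E\zeta=z+E^+(1-P_t)f
\end{equation}
has a solution $\zeta\in\nC^k$ with $|\zeta|\le C\|\V f\|$. Put
$g=f-E\zeta$ and $\V u=(P_tg+E\zeta,\zeta)\in\cF(A)$. Equation
\eqref{zeta} says that $\V f-\V u=(g-P_tg,z-\zeta)$ is
$[\cdot,\cdot]$-orthogonal to all vectors $(E\eta,\eta)$. Therefore
$\|\V f-\V u\|_-\le C\|g-P_tg\|_-$, each norm being taken in its own pair.
With a fixed basis $(\eta_j)$ of $\nC^k$ we obtain
\[
 K(t,\V f)\le C\bigl(K_0(t,g)+|\zeta|^2\bigr)
 \le CK_0(t,f)+C\|\V f\|^2\Bigl(1+\sum_jK_0(t,E\eta_j)\Bigr).
\]
Integration in $t$ gives (S).
\end{proof}

\section{Condition on the weight and associated inequality}\label{sw}

For an interval $I$ and $a>0$, let $aI$ be the open interval with the same
center and length $a|I|$. A \emph{test interval} is an open interval
$I\subset\nR$ with $0<|I|\le\ell/10$ which, in the uncoupled case, also
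satisfies $I\subset(0,\ell)$ and $3I\cap Z=\emptyset$. Thus $3I$ may reach
beyond an endpoint that is not in $Z$. In the coupled case we identify
short intervals with arcs of $X$. Put
\[
 \omega(I)=\min_{\kappa\in\nR}
 \Bigl(\frac1{|I|}\int_{3I}|R(s)-\kappa|^2\,ds\Bigr)^{1/2}.
\]
The minimum is attained at the mean value $\kappa_I$ of $R$ over $3I$.

\begin{condition}[Condition on the weight]\label{cw}
There are $C,h_0>0$ such that $\mu(I)\le C\omega(I)$ for every test
interval $I$ with $|I|\le h_0$.
\end{condition}

In this section and the next we work with the pair $(L_{2,\rho}(X),\cV)$.
Thus $\|\cdot\|$ is the norm of $L_2(\mu)$. We write $\|\cdot\|_2$ for the
norm of $L_2(X,ds)$ and give $\cV$ the norm
$(\|v\|^2+\|v'\|_2^2)^{1/2}$. A term $C\sqrt t\,\|w\|$ can be absorbed
when $t$ is small. So (V) is equivalent to the existence of $C_0>0$ and
$t_0\in(0,1]$ with
\begin{equation}\label{V}
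 \|w\|\le C_0\bigl(\sqrt t\,\|w'\|_2+\|w\|_{-,t}\bigr),
 \qquad w\in\cV,\quad0<t\le t_0 .
\end{equation}

\begin{theorem}\label{tw}
The pair $(L_{2,\rho}(X),\cV)$ satisfies {\rm(V)} if and only if
Condition~{\rm\ref{cw}} holds.
\end{theorem}

\begin{proof}
Assume \eqref{V}. Let $I$ be a test interval, and put $h=|I|$, $m=\mu(I)$
and $t=mh/(8C_0^2)$. Then $t\le t_0$ if $h$ is small. Let $w$ be the
continuous function which is $1$ on $I$, is $0$ outside $3I$, and is
affine on the two remaining intervals. It defines an element of $\cV$ with
$\|w\|\ge\sqrt m$ and $C_0\sqrt t\,\|w'\|_2\le\frac12\sqrt m$. Hence
$\sqrt m\le2C_0\|w\|_{-,t}$.

Let $v\in\cV$, continued by constants if $X=[0,\ell]$. Then
\[
 \sup_{3I}|v|\le m^{-1/2}\|v\|+\sqrt{3h}\,\|v'\|_2\le Cm^{-1/2}\|v\|_t ,
\]
and so $\|(w\co v)'\|_{L_2(3I)}\le C(mh)^{-1/2}\|v\|_t$. Integration by
parts gives
\[
 |[w,v]|=\Bigl|\int_{3I}(R-\kappa_I)(w\co v)'\,ds\Bigr|
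 \le Cm^{-1/2}\omega(I)\|v\|_t .
\]
Thus $\sqrt m\le Cm^{-1/2}\omega(I)$, which is Condition~\ref{cw}.

Conversely, assume Condition~\ref{cw}. Every interval in $X$ has positive
$\mu$-measure. By compactness there is therefore $t_0\in(0,1]$ such that
all intervals $G\subset X$ with $|G|\mu(G)\le t_0$ have length at most
$\min(h_0,\ell/10)$. Fix $t\le t_0$, and call an open interval
$G\subset X$ a \emph{$t$-interval} if $|G|\mu(G)=t$. The constants below
do not depend on $t$.

\smallskip\noindent\textbf{Step 1. Choice of intervals.}
Choose $I_1,I_2,\dots$ successively, $I_j$ being a shortest $t$-interval
for which $5I_j$ is disjoint from $Z\cup5I_1\cup\dots\cup5I_{j-1}$. The
candidates form a compact family, and their lengths are at least
$t/\mu(X)$. So a shortest one exists as long as there are candidates, and
the process ends with some $I_n$ (possibly $n=0$ if $Z\ne\emptyset$). Let
$x_j$, $h_j$ and $m_j=t/h_j$ be the center, length and $\mu$-measure of
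$I_j$. Each $I_j$ is a test interval, and
\begin{equation}\label{doub}
 \mu(3I_j)\le12m_j .
\end{equation}
Indeed, $X\cap3I_j$ is covered, up to a finite set, by six of its
subintervals of length $h_j/2$. If one of them had measure greater than
$2m_j$, it would contain a $t$-interval $G$ with $|G|<h_j/2$. Then
$5G\subset5I_j$, contrary to the choice of $I_j$.

\smallskip\noindent\textbf{Step 2. Sampling at the centers.}
For $w\in\cV$ put $S^2=\sum_{j\le n}m_j|w(x_j)|^2$. We claim that
\begin{equation}\label{samp}
 \|w\|^2\le C\bigl(t\|w'\|_2^2+S^2\bigr).
\end{equation}
List the points of $Z$ as further points $x_j$, $j>n$, with $h_j=0$, and
set
\[
 d(s)=\min_j\bigl(\dist(s,x_j)+h_j\bigr),\qquad s\in X .
\]
Let $G$ be a $t$-interval. If $5G$ does not meet $Z$, then it meets some
$5I_j$, since the process has ended. For the first such $j$ the interval
$G$ was a candidate, so $h_j\le|G|$. In either case $d\le7|G|$ on $G$.
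Consequently
\[
 \int_G|w|^2d\mu
 \le\frac t{|G|}\Bigl(\frac2{|G|}\int_G|w|^2ds+2|G|\int_G|w'|^2ds\Bigr)
 \le98\,t\int_G\Bigl(\frac{|w|^2}{d^2}+|w'|^2\Bigr)ds .
\]
Lay $t$-intervals end to end starting from $0$, and add the one ending at
$\ell$. They cover $X$, up to a finite set, with multiplicity at most two.
Hence
\begin{equation}\label{fp}
 \|w\|^2\le Ct\bigl(\|w/d\|_2^2+\|w'\|_2^2\bigr).
\end{equation}

Let $X_j$ be the set where $d(s)=\dist(s,x_j)+h_j$. Since $d$ is
$1$-Lipschitz, $X_j$ contains with each of its points a shortest path from
that point to $x_j$. It contains no $x_i$ with $i\ne j$, because
$d(x_i)\le h_i<\dist(x_i,x_j)$. So the sets $X_j$ cover $X$ with
multiplicity at most two. Hardy's inequality on each side of $x_j$ gives
\[
 \int_{X_j}\frac{|w-w(x_j)|^2}{d^2}\,ds\le4\int_{X_j}|w'|^2ds .
\]
For $j\le n$ we have $\int_{X_j}d^{-2}ds\le2/h_j=2m_j/t$, and for $j>n$ we
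have $w(x_j)=0$. Thus $t\|w/d\|_2^2\le16t\|w'\|_2^2+4S^2$, and
\eqref{samp} follows from \eqref{fp}.

\smallskip\noindent\textbf{Step 3. Estimate of $S$.}
For $j\le n$ define $\phi_j\in H^1_0(3I_j)$ by
\[
 \phi_j'=-\frac{m_j}{h_j\,\omega(I_j)^2}\,(R-\kappa_{I_j}).
\]
This is possible because the right side has mean zero on $3I_j$.
Integration by parts gives $\int\phi_j\rho\,ds=m_j$. By
Condition~\ref{cw},
\[
 \int_{3I_j}|\phi_j'|^2ds=\frac{m_j^2}{h_j\,\omega(I_j)^2}\le\frac C{h_j},
 \qquad\text{and hence}\qquad|\phi_j|\le C .
\]
The function $v=\sum_{j\le n}w(x_j)\phi_j$, considered on $X$, belongs to
$\cV$. Its terms have disjoint supports, so \eqref{doub} and $t/h_j=m_j$
give $\|v\|_t\le CS$. Using \eqref{doub} again,
\begin{align*}
 \bigl|[w,v]-S^2\bigr|
 &=\Bigl|\sum_{j\le n}\co{w(x_j)}\int_X(w-w(x_j))\phi_j\rho\,ds\Bigr|\\
 &\le C\sum_{j\le n}|w(x_j)|\,m_j\sqrt{h_j}\,\|w'\|_{L_2(X\cap3I_j)}
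 \le CS\sqrt t\,\|w'\|_2 .
\end{align*}
Therefore $S\le C(\|w\|_{-,t}+\sqrt t\,\|w'\|_2)$. Together with
\eqref{samp} this proves \eqref{V}.
\end{proof}

\section{Heat semigroup and associated square function estimate}\label{sh}

We now show that (V) implies (S) for the pair $(L_{2,\rho}(X),\cV)$. The
plan comes from the proofs of $Tb$ theorems \cite{DJS}: a rough multiplier
is replaced by its averages, and the error is controlled by an estimate of
Carleson type. For quadratic estimates for the Laplacian multiplied by an
accretive function, see \cite{MN}. Here the averages of the multiplier may
vanish, and $\mu$ need not be doubling. We use (V) where the averages are
small. The Carleson estimates are obtained from energy identities, in the
spirit of the Littlewood-Paley theory of diffusions \cite{Me}.

Let $B\ge0$ be the self-adjoint operator in $L_2(\mu)$ of the closed form
$\int u'\co{v'}\,ds$ on $\cV$. Normal contractions map $\cV$ into itself
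and do not increase $\|v'\|_2$. By the Beurling-Deny criteria
\cite[Section 1.3]{D}, $e^{-tB}$ therefore preserves real functions and
does not increase the supremum norm. For $g\in L_2(\mu)$ write
$g_t=e^{-tB}g$. A dot denotes $\partial/\partial t$ and a prime denotes
$\partial/\partial s$. The map $t\mapsto g_t$ is smooth from $(0,\infty)$
into $\cV\subset C(X)$, and
\begin{equation}\label{heat}
 \int\dot g_t\,\phi\,d\mu=-\int g_t'\phi'\,ds\quad(\phi\in\cV),\qquad
 \int_0^\infty\|g_t'\|_2^2\,dt\le\tfrac12\|g\|^2 .
\end{equation}
Note also that $\cV$ is invariant under conjugation and under
multiplication by functions in $H^1(X)$. Put
\[
 \sigma=\sgn\rho,\qquad\beta_t=e^{-tB}\sigma,\qquad
 \gamma_t=\int_0^t\beta_\tau\,d\tau .
\]
By \eqref{heat} the last integral converges in $\cV$, and
$\|\gamma_t'\|_2\le\sqrt t\,\|\sigma\|$. The functions $\beta_t$ and
$\gamma_t$ are real, $|\beta_t|\le1$, $|\gamma_t|\le t$, and
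\begin{equation}\label{div}
 \int(\sigma-\beta_t)\phi\,d\mu=\int\gamma_t'\phi'\,ds,\qquad\phi\in\cV .
\end{equation}

\begin{lemma}\label{lcomm}
For $v,w\in\cV$ and $t>0$,
\begin{gather}
 \|v\gamma_t'\|_2\le2\sqrt t\,\|v\|_t,\label{mult}\\
 \Bigl|\int(\sigma-\beta_t)w\co v\,d\mu\Bigr|
 \le2\sqrt t\,\bigl(\|w'\|_2+t^{-1}\|w\gamma_t'\|_2\bigr)\|v\|_t .
 \label{comm}
\end{gather}
\end{lemma}

\begin{proof}
Take $\phi=|v|^2\gamma_t$ in \eqref{div}. This gives
\begin{align*}
 \|v\gamma_t'\|_2^2
 &=\int(\sigma-\beta_t)\gamma_t|v|^2d\mu
   -2\int\gamma_t\gamma_t'\re(\co vv')\,ds\\
 &\le2t\|v\|^2+\tfrac12\|v\gamma_t'\|_2^2+2t^2\|v'\|_2^2,
\end{align*}
and \eqref{mult} follows. By \eqref{div} with $\phi=w\co v$, the left side
of \eqref{comm} is at most
$\|w'\|_2\|v\gamma_t'\|_2+\|w\gamma_t'\|_2\|v'\|_2$. Now use \eqref{mult}
and $\|v'\|_2\le t^{-1/2}\|v\|_t$.
\end{proof}

\begin{lemma}\label{lcar}
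For a bounded function $g\in L_2(\mu)$ put
\[
 D(t)=\|g_t'\|_2+\|g_t\beta_t'\|_2+t^{-1}\|g_t\gamma_t'\|_2 .
\]
Then $\int_0^1D(t)^2dt\le C\|g\|^2$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
The first term of $D$ is covered by \eqref{heat}. For the second, let
$\Phi(t)=\int|g_t|^2\beta_t^2\,d\mu$, so that $0\le\Phi\le\|g\|^2$. Apply
\eqref{heat} to $g_t$ with $\phi=\co{g_t}\beta_t^2$, and to $\beta_t$ with
$\phi=|g_t|^2\beta_t$. We get
\begin{align*}
 -\dot\Phi(t)
 &=\int\bigl(2\beta_t^2|g_t'|^2+8\beta_t\beta_t'\re(\co{g_t}g_t')
   +2|g_t\beta_t'|^2\bigr)ds\\
 &\ge\|g_t\beta_t'\|_2^2-16\|g_t'\|_2^2 .
\end{align*}
Integration yields
\begin{equation}\label{car}
 \int_0^\infty\|g_t\beta_t'\|_2^2\,dt\le9\|g\|^2 .
\end{equation}

For the third term let $Y(t)=g_t\gamma_t'$. This is a continuously
differentiable function from $(0,\infty)$ to $L_2(X,ds)$. It tends to $0$
as $t\to0$, since $g$ is bounded, and
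$\dot Y=g_t\beta_t'+\dot g_t\gamma_t'$. By \eqref{mult} and the spectral
theorem,
\[
 \int_0^1\|\dot g_t\gamma_t'\|_2^2\,dt
 \le\int_0^1\bigl(8t\|Bg_t\|^2+4t^2\|B^{3/2}g_t\|^2\bigr)dt\le3\|g\|^2 .
\]
Hardy's inequality in the variable $t$ and \eqref{car} now give
\[
 \int_0^1t^{-2}\|Y(t)\|_2^2\,dt\le4\int_0^1\|\dot Y(t)\|_2^2\,dt
 \le C\|g\|^2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{tVS}
If the pair $(L_{2,\rho}(X),\cV)$ satisfies {\rm(V)}, then it satisfies
{\rm(S)}.
\end{theorem}

\begin{proof}
Let $C_0$ and $t_0$ be as in \eqref{V}, and put $\delta=1/(2C_0)$. Fix a
smooth function $\chi:\nR\to[0,1]$ which equals $1$ near $0$ and vanishes
outside $[-\delta,\delta]$. Then $\psi(\xi)=(1-\chi(\xi))/\xi$, with
$\psi(0)=0$, is smooth as well.

By Lemma~\ref{lS} and Fatou's lemma it suffices to prove (S) for bounded
$f$. Put $g=\sigma f$ and, for $0<t\le t_0$,
\[
 u_t=\psi(\beta_t)\,g_t,\qquad w_t=\chi(\beta_t)\,g_t .
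\]
These functions lie in $\cV$, and $g_t=\beta_tu_t+w_t$. Let $D$ be as in
Lemma~\ref{lcar}. The chain rule gives
\begin{equation}\label{uw}
 \|u_t'\|_2+\|w_t'\|_2+t^{-1}\|u_t\gamma_t'\|_2+t^{-1}\|w_t\gamma_t'\|_2
 \le CD(t).
\end{equation}

We first estimate $w_t$. For $v\in\cV$,
\[
 [w_t,v]=\int\beta_tw_t\co v\,d\mu+\int(\sigma-\beta_t)w_t\co v\,d\mu .
\]
Since $|\beta_tw_t|\le\delta|w_t|$, it follows from \eqref{comm} and
\eqref{uw} that $\|w_t\|_{-,t}\le\delta\|w_t\|+C\sqrt t\,D(t)$. Insert
this in \eqref{V}. As $C_0\delta=\frac12$, we obtain
\begin{equation}\label{wt}
 \|w_t\|\le C\sqrt t\,D(t).
\end{equation}

Next we use the identity
\[
 \sigma(f-u_t)=(g-g_t)+w_t-(\sigma-\beta_t)u_t .
\]
Multiply it by $\co v$ and integrate with respect to $\mu$. We have
$\|(1+tB)^{1/2}v\|\le\|v\|_t$. Together with \eqref{wt}, \eqref{comm} and
\eqref{uw}, this gives
\[
 \|f-u_t\|_{-,t}\le\|(1+tB)^{-1/2}(1-e^{-tB})g\|+C\sqrt t\,D(t).
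\]
The integral $\int_0^\infty(1-e^{-\xi})^2\xi^{-1}(1+\xi)^{-1}d\xi$ is
finite. So the spectral theorem and Lemma~\ref{lcar} show that
\begin{equation}\label{err}
 \int_0^{t_0}t^{-1}\|f-u_t\|_{-,t}^2\,dt\le C\|g\|^2=C\|f\|^2 .
\end{equation}
Finally, $\|u_t\|\le C\|f\|$. By Lemmas~\ref{lS} and~\ref{lV} and by
\eqref{uw},
\[
 K(t,f)\le2K(t,u_t)+2K(t,f-u_t)
 \le C\bigl(\|f\|^2+D(t)^2+t^{-1}\|f-u_t\|_{-,t}^2\bigr).
\]
Now (S) follows from Lemma~\ref{lcar} and \eqref{err}.
\end{proof}

\section{Condition at a turning point}\label{st}

When the sign changes are isolated, Condition~\ref{cw} can be expressed by
the masses on the two sides of each of them.

\begin{condition}[Condition at a turning point]\label{ct}
The positive nondecreasing functions $m^-$ and $m^+$, defined for small
$h>0$, satisfy
\[
 \limsup_{h\to0+}
 \frac{\min\{m^-(\theta h),m^+(\theta h)\}}{\max\{m^-(h),m^+(h)\}}<1
 \qquad\text{for some }\theta\in(0,1).
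\]
\end{condition}

For $m^-=m^+$ this is Parfenov's condition \cite{P1}. In general it is
closely related to the necessary condition recorded as (APnec) in
\cite[Theorem 3.1]{CFK}. It holds if one of $m^\pm$ satisfies Parfenov's
condition, and also if $m^+/m^-$ stays away from $1$. These are the two
situations that appear in \cite[Theorem A]{CDT}.

We say that $r$ has \emph{finitely many turning points} if $[-1,1]$ is a
finite union of intervals on each of which $r$ has constant sign almost
everywhere. A \emph{turning point} of $r$, or of the extended function
$\rho$, is a point on whose two sides the function has opposite strict
signs. Thus $0$ can be a turning point of $\rho$ only in the coupled case.

\begin{proposition}\label{pt}
Let $r$ have finitely many turning points. Then Condition~{\rm\ref{cw}}
holds if and only if, at each turning point $a$ of $\rho$, the functions
$m^-(h)=\mu((a-h,a))$ and $m^+(h)=\mu((a,a+h))$ satisfy
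Condition~{\rm\ref{ct}}.
\end{proposition}

\begin{proof}
Adding a constant to $R$ or changing its sign does not affect $\omega$.
When working near a turning point $a$ we may therefore assume that
$R(a\pm h)=m^\pm(h)$ for small $h$.

Suppose that Condition~\ref{ct} fails at $a$, and let $0<\theta<1/3$.
There are arbitrarily small $h$ such that
$m^\pm(\theta h)\ge(1-\theta)m$, where $m=\max\{m^-(h),m^+(h)\}$. The test
interval $I=(a-h/3,a+h/3)$ then satisfies $\mu(I)\ge m$ and
\[
 \int_{3I}|R-m|^2ds\le2\theta hm^2+2h\theta^2m^2\le4\theta hm^2 .
\]
So $\omega(I)^2\le6\theta\mu(I)^2$. As $\theta$ is arbitrary,
Condition~\ref{cw} fails.

Conversely, let Condition~\ref{ct} hold at each turning point. It remains
true when $\theta$ is decreased. So there are $\theta,\nu\in(0,1)$ such
that all the quotients in question are at most $\nu$ for small $h$. Let
$I$ be a test interval whose length $h$ is small, so that in particular
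$3I$ contains at most one turning point. Put $\eta=\theta/4$ and
$\epsilon=\omega(I)/\sqrt\eta$. Each subinterval of $3I$ of length
$\eta h$ contains a point where $|R-\kappa_I|\le\epsilon$. Since $R$ is
monotone between turning points, it follows that
\begin{equation}\label{near}
 |R(s)-\kappa_I|\le\epsilon
\end{equation}
whenever $(s-\eta h,s+\eta h)$ lies in $3I$ and contains no turning point.

If no turning point has distance less than $h/4$ from $I$, then
\eqref{near} holds at both ends of $I$, and $\mu(I)\le2\epsilon$.
Otherwise let $a$ be such a point. Then \eqref{near} holds at $a\pm h/2$,
at $a\pm\theta h/2$ and at both ends of $2I$. The first four points give
$\kappa_I-\epsilon\le\nu(\kappa_I+\epsilon)$, that is,
$\kappa_I+\epsilon\le2\epsilon/(1-\nu)$. The last two give
$\mu(2I)\le2(\kappa_I+\epsilon)$. In both cases $\mu(I)\le C\omega(I)$.
\end{proof}

\section{Riesz bases of root vectors}\label{sr}

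We can now prove the main result.

\begin{theorem}\label{main}
Let $1/p,q,r$ be real and integrable on $[-1,1]$, with $p>0$ and $r\ne0$
almost everywhere. Let $k\in\{0,1,2\}$ and let Condition~{\rm\ref{cbc}}
hold. Then the following statements are equivalent.
\begin{enumerate}[\rm(a)]
\item Bases of the root subspaces of $A$ can be chosen which together form
a Riesz basis of $L_{2,|r|}\oplus\nC^k_{|\Delta|}$.
\item $\|(A-iy)^{-1}\|=O(1/y)$ as $y\to+\infty$.
\item The reduced weight \eqref{rho} satisfies Condition~{\rm\ref{cw}}.
\end{enumerate}
In particular, the Riesz-basis property depends only on $p$, $r$ and the
subspace $\cE$.
\end{theorem}

\begin{proof}
Assume (a). By Theorem~\ref{W}, $A$ is similar to the direct sum of a
matrix and a self-adjoint operator in a Hilbert space. This gives (b).

Assume (b). By Proposition~\ref{pred}(a) and the substitution \eqref{sub},
the pair $(L_{2,\rho}(X),\cV)$ satisfies (V). Theorem~\ref{tw} gives (c).

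Assume (c). By Theorems~\ref{tw} and~\ref{tVS} the pair
$(L_{2,\rho}(X),\cV)$ satisfies (S). By \eqref{sub} and
Proposition~\ref{pred}(b), so does $(\cK,\cF(A))$. Lemma~\ref{lS}(b)
supplies the operator $W$ required in Theorem~\ref{W}, and (a) follows.
\end{proof}

For $a\in[-1,1]$ let $m_a^+(h)$, respectively $m_a^-(h)$, be the integral
of $|r|$ over the right, respectively left, half-neighborhood of $a$ on
which $1/p$ has integral $h$.

\begin{corollary}\label{cfin}
Let $r$ have finitely many turning points. Then $A$ has the Riesz-basis
property if and only if both of the following hold.
\begin{enumerate}[\rm(a)]
\item At each turning point $a\in(-1,1)$ the functions $m_a^-$ and $m_a^+$
satisfy Condition~{\rm\ref{ct}}.
\item If the problem is coupled, with coupling constant $c$, and $r$ has
opposite signs near $-1$ and $1$, then $|c|^2m_1^-$ and $m_{-1}^+$ satisfy
Condition~{\rm\ref{ct}}.
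\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{main} with Proposition~\ref{pt}. The factor
$|c|^{2s/\ell}$ in \eqref{rho} is positive and continuous on $[0,\ell]$,
with values $1$ and $|c|^2$ at the ends. In the upper limit in
Condition~\ref{ct} it may be replaced by its one-sided limits.
\end{proof}

\begin{remark}
A row $[u\ \ v]$ annihilates $\cE$ exactly when $[u\ \ v\ \ 0\ \ 0]$ is a
combination of the rows of $\M L$ and $\M N$. So the problem is coupled if
and only if, up to a scalar factor, there is just one nonzero combination
of this form, and it has $uv\ne0$. Then $c=-u/v$.

Now let $xr(x)>0$, as in \cite{I,II}. Corollary~\ref{cfin} shows that an
uncoupled problem needs no hypothesis at $\pm1$. For instance, the
endpoint hypothesis in \cite[Theorem 6.3]{I} can be dropped, whatever the
sign of $\Delta$, if $\M N\V b(f)$ is a multiple of $f(-1)$ or of $f(1)$,
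or if neither $\M L$ nor $\M N$ involves derivatives. The endpoint
hypotheses of \cite{II} can likewise be dropped when $\M N$ involves no
derivatives. For a coupled problem, such as that of
\cite[Theorem 6.2]{I}, the exact endpoint requirement is (b).
\end{remark}

When $p|r|$ is bounded above and below, the criterion becomes the
para-accretivity condition of \cite{DJS} for $\sgn r$.

\begin{corollary}\label{cpa}
Let $pr$ and $1/(pr)$ be essentially bounded. Then, whatever the boundary
conditions, $A$ has the Riesz-basis property if and only if there is
$\alpha>0$ such that every interval $G\subset[-1,1]$ contains an interval
$G'$ with $|\int_{G'}r|\ge\alpha\int_G|r|$.
\end{corollary}

\begin{proof}
Here $R$ is Lipschitz, and $\mu(I)$ is comparable to $|I|$ for
$I\subset X$. The stated property need only be checked on short intervals,
and $|c|^{2s/\ell}$ varies by $O(|I|)$ on an interval $I\subset(0,\ell)$.
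So the property says that, for some $\alpha'>0$, the oscillation of $R$ on
each short interval $I\subset(0,\ell)$ is at least $\alpha'|I|$. This
follows from Condition~\ref{cw} applied to the middle third of $I$.
Conversely, it implies that each short test interval $I$ contains a point
where $|R-\kappa_I|\ge\alpha'|I|/5$. Since $R$ is Lipschitz, we get
$|I|\le C\omega(I)$.
\end{proof}

We finish with two weights that have infinitely many sign changes. In both
examples $p=1$.

\begin{example}
Put $l_1=1$ and $l_{n+1}=4^{-n}l_n$. Call the intervals
$[jl_n,(j+1)l_n)$, $j\in\nZ$, the \emph{$n$-cells}. Let $\epsilon_n=-1$ on
the first $(n+1)$-cell of each $n$-cell, and $\epsilon_n=1$ elsewhere. The
products $r_n=\epsilon_1\cdots\epsilon_n$ converge almost everywhere to a
function $r$ with values $\pm1$. On each $(n+1)$-cell $r_n$ is constant,
and $r$ differs from it on at most the fraction
$\sum_{m>n}4^{-m}\le1/12$ of the cell. Since $r_n$ takes both signs on
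each $n$-cell, $r$ takes both signs on sets of positive measure in every
interval.

Let $G$ be an open interval with $2l_{n+1}\le|G|<2l_n$. The $(n+1)$-cells
in its closure fill at least a third of it, and $r_n$ has at most four
jumps in $G$. So $r_n$ is constant on an interval $G'$ made of such cells
with $|G'|\ge|G|/15$. Then $|\int_{G'}r|\ge\frac56|G'|\ge|G|/18$. By
Corollary~\ref{cpa}, the Riesz-basis property holds for every $q$ and all
boundary conditions satisfying Condition~\ref{cbc}.
\end{example}

\begin{example}
Write $s=x+1$ and $y=\log(2/s)$. For $n\ge0$ let $r=2^{-n}/s$ when $y$ is
in the first half of $[n^2,(n+1)^2)$, and $r=-2^{-n}/s$ when $y$ is in the
second half. Then $\int|r|=\sum(2n+1)2^{-n}<\infty$. We impose $f(1)=0$
and one condition at $-1$.

For $f(-1)=0$, and for $f'(-1)=\lambda f(-1)$, we have $Z=\{0,2\}$. If $I$
is a test interval, then $s$ varies on $2I$ by a factor of at most $5$. So
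on $2I$ the weight changes sign at most four times, and $|r|$ is
comparable to $\mu(I)/|I|$. Thus $R$ has oscillation at least $\mu(I)/5$
on $I$ and Lipschitz constant at most $C\mu(I)/|I|$ on $2I$. This gives
Condition~\ref{cw}, and the Riesz-basis property holds.

For $f'(-1)=0$, and for $f(-1)=\lambda f'(-1)$, we have $Z=\{2\}$. For
$n\ge2$ put $h=2e^{-n^2}$. Then $I=(0,h)$ is a test interval with
$\mu(I)\ge(2n+1)2^{-n}$. We have $R=0$ on $(-h,0]$ and $R(h)=0$, so
$|R(s)|\le2^{1-n}|\log(s/h)|$ on $(0,2h)$. Hence $\omega(I)\le C2^{-n}$,
and the Riesz-basis property fails.

For finitely many turning points, all separated $\lambda$-independent
conditions give the same answer, by a theorem of Pyatkov (see \cite{CFK}).
The example shows that this theorem does not extend to infinitely many
turning points.
\end{example}

\end{document}
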